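\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Number rigidity of free fermions under dephasing of finite strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Density dephasing interpolates between a free-fermion state and the determinantal point process with the same kernel. At infinite strength, a Fermi sea in two or more dimensions is expected to show strong-to-weak breaking of its $U(1)$ symmetry. At finite strength, Wan and Jian recently excluded two-point order of fermion-odd operators in finite pure systems. Their theorem does not cover even charges or the local form of symmetry breaking in infinite volume. We prove that, in every dimension and at every finite strength, a dephased translation-invariant free-fermion state is number rigid if and only if its kernel is a projection. In that case no local charged operator orders. For Slater determinants, we also improve the summability exponent of the fidelity correlator from $4$ to the optimal value $2$, up to a logarithm.
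\end{abstract}

\section{Introduction}\label{s:1}

Density dephasing of fermions on a finite set $\La$ is the evolution
\begin{align}\label{:10a}
\frac{d\rho_g}{dg}=-\frac12\sum_{x\in\La}[n_x,[n_x,\rho_g]],\qquad \rho_0=\rho .
\end{align}
Here $\rho$ is a density matrix on the Fock space over $\ell^2(\La)$, $c_x$ is the annihilation operator, and $n_x=c_x^*c_x$. We call $g$ the strength of the dephasing. We write $N_A=\sum_{x\in A}n_x$.

Throughout the paper, $\rho$ is a gauge-invariant quasi-free state. Thus its correlations are given by Wick's rule from an operator $0\le K\le1$ on $\ell^2(\La)$, called the kernel:
\[
\tr(\rho\,c_y^*c_x)=K(x,y),\qquad \tr(\rho\,c_yc_x)=0 .
\]
The state is pure, that is, a Slater determinant, if and only if $K$ is a projection. For every $g$, the occupation numbers form the determinantal point process with kernel $K$. At $g=\infty$, this point process is all that remains of the state.

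Let $O$ be a polynomial in $c_x,c_x^*$, $x\in A$. We call $O$ a charged operator on $A$ if $[N_A,O]=QO$ for an integer $Q\neq0$. Examples are the fermion $c_x$ and the Cooper pair $c_xc_y$. For any operator $O$ on the Fock space, we set
\begin{align}\label{:10b}
F(O,\La)=\|\rho_g^{1/2}\,O\,\rho_g^{1/2}\|_1 ,
\end{align}
where $\|\cdot\|_p$ is the Schatten norm. Strong-to-weak spontaneous symmetry breaking (SWSSB) means that the fidelity correlator $F(O^*O',\La)$ stays positive for distant charged operators $O$ and $O'$ \cite{lessa}. The R\'enyi-1 correlator gives an equivalent criterion \cite{weinstein}. Divi, Lessa, and Wang \cite{dlw} introduced local SWSSB, which applies directly to infinite systems. It means that the one-point function $F(O,\La)$ of the reduced state stays positive as $\La$ grows. SWSSB implies local SWSSB, but not conversely.

At $g=\infty$, metals in dimension $d\ge2$ are predicted to show SWSSB \cite{sarma}, and the effect has been observed in a planar Fermi gas \cite{wang}. It is a basic question whether SWSSB sets in at a finite value of $g$, as it does in some spin systems \cite{lessa}. A replica field theory suggested that it does \cite{sarma}.

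Wan and Jian \cite{wj} obtained the strongest rigorous result on this question. Put $F_{ij}=F(c_i^*c_j,\La)$. For every pure initial state, quasi-free or not, they proved
\begin{align}\label{:10c}
\sum_{j\ne i}F_{ij}^4\le e^g/2 .
\end{align}
They extended this bound to fermion-odd operators of bounded support. They also excluded macroscopic order of such operators when the initial entropy is $o(|\La|^{1/2})$.

Three problems remain. First, the result says nothing about even charges, whose order would also constitute SWSSB. Second, it does not decide local SWSSB. Indeed, the restriction of a Fermi sea to a box of side $L$ has entropy of order $L^{d-1}\log L$ \cite{gk,wolf}, which exceeds $|\La|^{1/2}$ for all $d\ge2$. Third, it is asked in \cite{wj} whether the bounds can be sharpened. The purpose of this paper is to answer these questions for free fermions.

\medskip

Our approach is through number rigidity. A point process is number rigid if the configuration outside a bounded set determines the number of points inside \cite{gp}. We extend this notion to $\rho_g$ as follows. For $A\subset\La$, let
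\begin{align}\label{:10d}
\delta(A,\La)=\inf_Y\,\tr\big(\rho_g(N_A-Y)^2\big),
\end{align}
where $Y$ runs over the self-adjoint elements of the unital algebra generated by $c_x^*c_y$, $x,y\in\La\setminus A$. Each such $Y$ commutes with all operators on $A$.

Let $S=\Z^d\times\{1,\dots,b\}$, where $b$ is the number of bands. Let $0\le K\le1$ be an operator on $\ell^2(S)$. For each finite $\La\subset S$, we take the quasi-free state whose kernel is the compression $K_\La$ of $K$, and we dephase it by Eq.\,\eqref{:10a}. These states are consistent under restriction, so they define a state $\omega_g$ of the infinite system. The quantity $\delta(A,\La)$ is non-increasing in $\La$. We say that $\omega_g$ is number rigid if
\[
\lim_{\La\uparrow S}\delta(A,\La)=0\quad\text{for every finite }A\subset S .
\]
At $g=\infty$, $\delta(A,\La)$ is the mean conditional variance of $N_A$ given the configuration in $\La\setminus A$. We then recover the usual definition.

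\begin{theorem}\label{l:11}
Let $d,b\ge1$ and $0\le g<\infty$. Assume that $K$ commutes with the translations of $\Z^d$. Then the following are equivalent.
\\(1) $K$ is a projection.
\\(2) $\omega_g$ is number rigid.
\\(3) $\lim_{\La\uparrow S}F(O,\La)=0$ for every charged operator $O$ on a finite set.
\end{theorem}

No decay or regularity of $K$ is assumed. Thus metals, semimetals, band insulators, and Chern insulators all remain free of local SWSSB, for every charge, at every finite $g$.

Theorem~\ref{l:11} follows from an estimate that needs no geometry.

\begin{theorem}\label{l:12}
Let $\La$ be the disjoint union of sets $A_1,\dots,A_M$ of size $\ell$. Let $0\le K\le1$ be any kernel on $\La$, and put $\tau=|\La|^{-1}\tr(K-K^2)$.
\\(1) It holds that
\begin{align}\label{:12a}
\frac1M\sum_{m=1}^M\delta(A_m,\La)\le4\ell^2\,(e^{2g}\tau)^{1/3}.
\end{align}
(2) Let $O_m$ be a charged operator on $A_m$ with $\|O_m\|\le1$. Then, for every $m'$,
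\begin{align}\label{:12b}
\frac1M\sum_{m\ne m'}F(O_m^*O_{m'},\La)\le5\ell\,\big\{e^{2g}(\tau+M^{-1})\big\}^{1/6}.
\end{align}
\end{theorem}

The von Neumann entropy of $\rho$ is at least $\tr(K-K^2)$. Hence, at fixed $g$ and $\ell$, macroscopic order of any charge requires the initial entropy to be proportional to $|\La|$. For quasi-free states, this replaces the threshold $o(|\La|^{1/2})$ of \cite{wj} by $o(|\La|)$.

Our last result sharpens Eq.\,\eqref{:10c}.

\begin{theorem}\label{l:13}
Let $K$ be a projection on $\ell^2(\La)$. Then, for every $i\in\La$ and every non-empty $J\subset\La\setminus\{i\}$,
\begin{align}\label{:13a}
\sum_{j\in J}F_{ij}^2\le7e^{2g}(1+\log|J|)^2 .
\end{align}
On the other hand, if $|\La|$ is a power of $2$, there is a projection $K$ such that $F_{ij}\ge\frac12|\La|^{-1/2}$ for all $i\ne j$ and all $g$.
\end{theorem}

By Eq.\,\eqref{:13a}, the $n$-th largest of the numbers $F_{ij}$, $j\neq i$, is $O(n^{-1/2}\log n)$. Therefore, $\sum_jF_{ij}^p$ is bounded uniformly in $\La$ and $K$ for each $p>2$, whereas no such bound holds for $p<2$. A power law $F_{ij}\asymp|i-j|^{-\eta}$ on $\Z^d$ requires $\eta\ge d/2$, in place of $\eta>d/4$ in \cite{wj}. The largest eigenvalue of $(F_{ij})$ is $O(|\La|^{1/2}\log|\La|)$, in place of $O(|\La|^{3/4})$.

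Our theorems use the quasi-free structure, so they do not replace Eq.\,\eqref{:10c} for interacting states. They make no claim at $g=\infty$. We do not claim that the exponents in Theorem~\ref{l:12} are optimal.

\medskip

The proofs rest on the following idea. Suppose that we measure all sites outside a random set $E\supset A$ of small density $r$. The conditional state on $E$ is again quasi-free, and it is nearly pure near $A$ if $\tau\ll r$. In a pure quasi-free state, $N_A$ can be read off from at most $|A|$ partner modes outside $A$ (cf.\ \cite{br}). This gives an estimator of $N_A$ for each $E$.

Dephasing does no harm to this estimator at the measured sites. On $E$, it produces a bias, which we remove by rescaling, and a noise, which is not small. We then average the estimators over $E$. They do not commute, but their average is an admissible $Y$ in Eq.\,\eqref{:10d}. Each site outside $A$ belongs to $E$ with probability $r$, so the averaging multiplies the variance of the noise by at most $r$ (Lemma~\ref{l:31}). This yields Theorem~\ref{l:12}. For Theorem~\ref{l:13}, we apply the same lemma to the increments of a martingale, at all densities $r$.

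The use of a random unmeasured set together with the Pauli bound \eqref{:21b} is due to Wan and Jian \cite{wj}. Their comparison inequality allows $r$ of order $|\La|^{-1/2}$, which is the origin of the exponent $4$. Lemma~\ref{l:31} allows $r$ to be independent of the volume. Its averaging step is the variance drop inequality (see \cite{mb}). The martingale of conditional kernels is familiar from the theory of determinantal processes \cite{bqs}.

\medskip

For determinantal point processes, Ghosh \cite{ghosh} proved number rigidity of the sine process, and Ghosh and Peres \cite{gp} that of the Ginibre process. These proofs use linear statistics, a method which fails for many projection kernels in higher dimensions \cite{bdq,lr}. Ghosh and Krishnapur \cite{ghk} showed that rigidity forces the kernel to be a projection. The converse is false in general, as the Bergman kernel shows \cite{hs}; see \cite{lyons} for the problem of characterizing rigidity. Theorem~\ref{l:11} says that, for translation-invariant kernels on the lattice, the converse holds as long as any coherence is left.

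In Section~\ref{s:2}, we collect facts on quasi-free states. Section~\ref{s:3} contains the averaging lemma. Theorems~\ref{l:12}, \ref{l:11}, and \ref{l:13} are proved in Sections~\ref{s:4}, \ref{s:5}, and \ref{s:6}, respectively.

\section{Quasi-free states and conditional kernels}\label{s:2}

Let $\La$ be finite. For an operator $h$ on $\ell^2(\La)$, we set $\dG(h)=\sum_{x,y}h(x,y)c_x^*c_y$. For a unit vector $a$, the operator $n(a)=\dG(aa^*)$ is the occupation number of the mode $a$. Wick's rule gives $\tr(\rho\,\dG(h))=\tr(Kh)$ and
\begin{align}\label{:21a}
\tr(\rho B^*B)=|\alpha+\tr(Kh)|^2+\tr\big(Kh^*(1-K)h\big)
\end{align}
for $B=\alpha+\dG(h)$, $\alpha\in\mathbb C$. The last term is at most $\|h\|_2^2$. If $K$ is a projection, it equals $\|(1-K)hK\|_2^2$. Because $K^2\le K$, we have the Pauli bound
\begin{align}\label{:21b}
\sum_{y\ne x}|K(x,y)|^2\le K(x,x)(1-K(x,x))\le\frac14 .
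\end{align}

Measuring an occupation number preserves the class of quasi-free states. We quote this in the following form.

\begin{lemma}[see \cite{bravyi}]\label{l:21}
Let $x\in\La$, $p=K(x,x)$, and $v=p(1-p)$. Condition $\rho$ on an outcome $n_x=\eta$ of positive probability. The resulting state on $\La\setminus\{x\}$ is gauge-invariant and quasi-free, with kernel
\begin{align}\label{:21c}
K(y,y')-\frac{\eta-p}{v}\,K(y,x)K(x,y') .
\end{align}
If $K$ is a projection, then so is this kernel.
\end{lemma}

If $v=0$, then $K(y,x)=0$ for $y\ne x$ by Eq.\,\eqref{:21b}. Here and below, terms with denominator $v=0$ are read as zero.

Let $E\subset\La$ and $z\in\{0,1\}^{\La\setminus E}$. Let $P_z$ be the projection onto the subspace where $n_x=z_x$ for all $x\notin E$, and let $\mu(z)=\tr(\rho P_z)$. For $\mu(z)>0$, we write
\[
\langle B\rangle_z=\mu(z)^{-1}\tr(P_z\rho P_zB),
\]
and $\Var_z$ denotes the variance in this state. By repeated use of Lemma~\ref{l:21}, this state is quasi-free on $E$. We denote its kernel by $K_z$, which is an operator on $\ell^2(E)$.

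\begin{lemma}\label{l:22}
For every $E\subset\La$, we have $\sum_z\mu(z)\tr(K_z-K_z^2)\le\tr(K-K^2)$.
\end{lemma}
\begin{proof}
By Eq.\,\eqref{:21a}, the right-hand side is the variance of $N_\La$. The left-hand side is its mean conditional variance given $z$.
\end{proof}

Let $q=e^{-g/2}$, and let $\xi_x\in\{-1,1\}$ be independent random signs with mean $q$. Put $Z_\xi=\prod_x\xi_x^{n_x}$. The solution of Eq.\,\eqref{:10a} is
\begin{align}\label{:22a}
\rho_g=\EE_\xi[Z_\xi\rho Z_\xi].
\end{align}
Indeed, both maps multiply the matrix element between configurations $X$ and $X'$ by $q^{|X\triangle X'|}$.

\begin{lemma}\label{l:23}
(1) Let $D$ be self-adjoint with $[D,O]=QO$, where $|Q|\ge1$. Then
\[
F(O,\La)\le2\|O\|\{\tr(\rho_gD^2)\}^{1/2}.
\]
(2) If $O=c_x$ or $O=c_i^*c_j$, then $F(O,\La)\ge\|\rho^{1/2}O\rho^{1/2}\|_1$.
\end{lemma}
\begin{proof}
For (1), substitute $O=Q^{-1}(DO-OD)$ into Eq.\,\eqref{:10b} and apply H\"older's inequality to each term.

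For (2), note that $\|\rho^{1/2}O\rho^{1/2}\|_1$ is the root fidelity of $\rho$ and $O\rho O^*$. The root fidelity does not decrease under a quantum channel. Since $Z_\xi O=\pm OZ_\xi$, the channel \eqref{:22a} maps $O\rho O^*$ to $O\rho_gO^*$.
\end{proof}

\section{Averaging over the unmeasured set}\label{s:3}

Fix $A\subset\La$. In this section, we do not dephase the sites of $A$. That is, we set $\xi_x=1$ for $x\in A$, and we write $\rho_g^A$ for the resulting state \eqref{:22a}. Put $q_x=\EE_\xi[\xi_x]$, which is $1$ on $A$ and $q$ elsewhere.

Let $E\supset A$. We say that an operator $O_E$ is adapted to $E$ if
\begin{align}\label{:31a}
O_E=\sum_{z\in\{0,1\}^{\La\setminus E}}P_zB_z,\qquad B_z=\alpha_z+\dG(h_z),
\end{align}
where $\alpha_z\in\mathbb C$ and $h_z$ is an operator on $\ell^2(E)$. Each $B_z$ commutes with $P_z$. Hence,
\begin{align}\label{:31b}
\|O_E\rho^{1/2}\|_2^2=\sum_z\mu(z)\langle B_z^*B_z\rangle_z .
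\end{align}
Let $h^\circ$ be the off-diagonal part of $h$. Define $\tilde h$ by
\[
\tilde h(x,x)=h(x,x),\qquad \tilde h(x,y)=\frac{h(x,y)}{q_xq_y}\quad(x\ne y).
\]
Let $\widetilde O_E$ be given by Eq.\,\eqref{:31a} with $h_z$ replaced by $\tilde h_z$. The map $O_E\mapsto\widetilde O_E$ is linear and commutes with taking adjoints. It fixes $O_E$ if all $h_z$ are diagonal.

From now on, $E$ is random and independent of $\xi$. We write $\EE_E$ for the average over $E$. We write $\EE$ for the average over both $E$ and $z$, where $z$ has law $\mu$ given $E$.

\begin{lemma}\label{l:31}
Let $E\supset A$ be a random set such that $\PP(x\in E)\le r$ for all $x\notin A$. For each $E$, let $O_E$ be adapted to $E$. Then $\widehat O=\EE_E[\widetilde O_E]$ satisfies
\begin{align}\label{:31c}
\|\widehat O\,(\rho_g^A)^{1/2}\|_2^2\le\EE\big[\langle B_z^*B_z\rangle_z\big]+2e^{2g}r\,\EE\big[\|h_z^\circ\|_2^2\big].
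\end{align}
\end{lemma}
\begin{proof}
Put $\Phi_E(\xi)=Z_\xi\widetilde O_EZ_\xi\rho^{1/2}$, and regard it as a random vector in the space of Hilbert--Schmidt operators. Since $Z_\xi$ is unitary, the left-hand side of Eq.\,\eqref{:31c} equals
\begin{align}\label{:31d}
\EE_\xi\|\EE_E\Phi_E\|_2^2=\|\EE_E\EE_\xi\Phi_E\|_2^2+\Var_\xi(\EE_E\Phi_E).
\end{align}
The operator $Z_\xi$ commutes with $P_z$, and $Z_\xi\dG(h)Z_\xi=\dG(\xi h\xi)$. Thus $\EE_\xi\Phi_E=O_E\rho^{1/2}$. By Jensen's inequality and Eq.\,\eqref{:31b}, the first term on the right-hand side of Eq.\,\eqref{:31d} is at most $\EE[\langle B_z^*B_z\rangle_z]$. The second term vanishes if $g=0$, so we assume $g>0$.

Expand $\Phi_E=\sum_{R\subset\La\setminus A}\chi_R\,\Phi_E^R$ in the orthonormal basis
\[
\chi_R(\xi)=\prod_{x\in R}\frac{\xi_x-q}{(1-q^2)^{1/2}} .
\]
The vector $\Phi_E$ depends only on the signs in $E$. Hence $\Phi_E^R=0$ unless $R\subset E$. For $R\ne\emptyset$, the Cauchy--Schwarz inequality gives
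\[
\|\EE_E\Phi_E^R\|_2^2\le\PP(R\subset E)\,\EE_E\|\Phi_E^R\|_2^2\le r\,\EE_E\|\Phi_E^R\|_2^2 .
\]
Summing over $R\neq\emptyset$, we obtain
\begin{align}\label{:31e}
\Var_\xi(\EE_E\Phi_E)\le r\,\EE_E\Var_\xi(\Phi_E).
\end{align}

It remains to estimate $\Var_\xi(\Phi_E)$. Put $m_z=\xi\tilde h_z\xi-h_z$. Then
\[
\Phi_E-\EE_\xi\Phi_E=\sum_zP_z\,\dG(m_z)\rho^{1/2}.
\]
By Eqs.\,\eqref{:31b} and \eqref{:21a},
\begin{align}\label{:31f}
\Var_\xi(\Phi_E)\le\sum_z\mu(z)\big\{\EE_\xi|\tr(K_zm_z)|^2+\EE_\xi\|m_z\|_2^2\big\}.
\end{align}
The diagonal of $m_z$ vanishes, and $m_z(x,y)$ is the centered version of $\xi_x\xi_y\tilde h_z(x,y)$. Hence $\EE_\xi\|m_z\|_2^2\le q^{-4}\|h_z^\circ\|_2^2$.

The function $\tr(K_zm_z)$ has mean zero and is affine in each $\xi_x$. By Eq.\,\eqref{:21b}, the squared modulus of its slope in $\xi_x$ is at most
\[
\Big\{\sum_{y\ne x}\big(|\tilde h_z(x,y)|+|\tilde h_z(y,x)|\big)|K_z(x,y)|\Big\}^2
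\le\frac12\sum_{y\ne x}\big(|\tilde h_z(x,y)|^2+|\tilde h_z(y,x)|^2\big).
\]
The Efron--Stein inequality now gives $\EE_\xi|\tr(K_zm_z)|^2\le q^{-4}\|h_z^\circ\|_2^2$. Since $q^{-4}=e^{2g}$, the claim follows from Eqs.\,\eqref{:31d}--\eqref{:31f}.
\end{proof}

\section{Proof of Theorem~\ref{l:12}.}\label{s:4}

We first construct an estimator of $N_A$ in a single conditional state.

\begin{lemma}\label{l:41}
Consider a quasi-free state with kernel $k$ on a finite set $E$. Let $A\subset E$, $|A|=\ell$, and $\varepsilon=\sum_{x\in A}(k-k^2)(x,x)$. Then there is a self-adjoint operator $h$ on $\ell^2(E\setminus A)$ such that
\[
\|h\|_2\le\ell,\qquad \Var\big(N_A+\dG(h)\big)\le2\ell^{3/2}\varepsilon^{1/2}.
\]
\end{lemma}
\begin{proof}
Choose an orthonormal basis $a_1,\dots,a_\ell$ of $\ell^2(A)$ that diagonalizes the compression of $k$ to $A$. Then $N_A=\sum_sn(a_s)$, and
\[
ka_s=p_sa_s+b_s,\qquad b_s\in\ell^2(E\setminus A).
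\]
Put $\beta_s=\|b_s\|^2$ and $\varepsilon_s=\langle a_s,(k-k^2)a_s\rangle$. We have $\sum_s\varepsilon_s=\varepsilon$ and $p_s(1-p_s)=\beta_s+\varepsilon_s$.

Suppose that $\beta_s\le\varepsilon_s^{1/2}$. We set $h_s=0$. Then $\Var(n(a_s))=\beta_s+\varepsilon_s\le2\varepsilon_s^{1/2}$.

Suppose that $\beta_s>\varepsilon_s^{1/2}$. We let $h_s$ be the projection onto $b_s$. Let $k'$ be the compression of $k$ to the span of $a_s$ and $b_s$, and let $\lambda_1,\lambda_2\in[0,1]$ be its eigenvalues. By Eq.\,\eqref{:21a},
\[
\Var\big(n(a_s)+\dG(h_s)\big)=\lambda_1(1-\lambda_1)+\lambda_2(1-\lambda_2).
\]
Let $w_1,w_2$ be the squared moduli of the coordinates of $a_s$ in an orthonormal eigenbasis of $k'$. Because $k'a_s=ka_s$, we have
\[
\varepsilon_s=\sum_{t=1}^2w_t\lambda_t(1-\lambda_t),\qquad
\beta_s=w_1w_2(\lambda_1-\lambda_2)^2\le\min\{w_1,w_2\}.
\]
Hence the variance is at most $\varepsilon_s/\beta_s\le\varepsilon_s^{1/2}$.

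Let $h=\sum_sh_s$. Then $\|h\|_2\le\ell$. Applying the Cauchy--Schwarz inequality twice, we get
\[
\Var\big(N_A+\dG(h)\big)\le\ell\sum_{s=1}^\ell2\varepsilon_s^{1/2}\le2\ell^{3/2}\varepsilon^{1/2}.\qedhere
\]
\end{proof}

\noindent{\em Proof of Theorem~\ref{l:12}.}
Let $0<r\le1$. Let $E^*$ be the union of a random family of the sets $A_m$, each included independently with probability $r$. Put
\[
\bar\varepsilon_m=\EE\Big[\sum_{x\in A_m}(K_z-K_z^2)(x,x)\,\Big|\,A_m\subset E^*\Big],
\]
where $z$ is the configuration outside $E^*$. From Lemma~\ref{l:22}, we deduce
\begin{align}\label{:42a}
r\sum_{m=1}^M\bar\varepsilon_m=\EE[\tr(K_z-K_z^2)]\le\tau\ell M .
\end{align}

Fix $m$ and set $A=A_m$. Let $E$ have the law of $E^*$ conditioned on $A\subset E^*$. For each $E$ and each $z$ with $\mu(z)>0$, let $h_z'$ be the operator given by Lemma~\ref{l:41} for $k=K_z$. Put
\[
B_z=N_A+\dG(h_z')-\langle N_A+\dG(h_z')\rangle_z .
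\]
If $\mu(z)=0$, put $B_z=N_A$. Then $O_E=\sum_zP_zB_z$ is adapted to $E$, and $\|h_z^\circ\|_2\le\ell$.

Neither $P_z$ nor $h_z'$ involves the sites of $A$. Hence $\widehat O=N_A-Y$, where $Y$ is admissible in Eq.\,\eqref{:10d}. Moreover, $\widehat O$ commutes with $n_x$ for $x\in A$, so $\widehat O^2$ has the same expectation under $\rho_g$ and $\rho_g^A$. Lemmas~\ref{l:31} and \ref{l:41}, together with Jensen's inequality, give
\[
\delta(A_m,\La)\le2\ell^{3/2}\bar\varepsilon_m^{\,1/2}+2e^{2g}r\ell^2 .
\]
Averaging over $m$ and using Eq.\,\eqref{:42a}, we obtain
\[
\frac1M\sum_{m=1}^M\delta(A_m,\La)\le2\ell^2\big\{(\tau/r)^{1/2}+e^{2g}r\big\}.
\]
If $\tau>0$, take $r=\tau^{1/3}e^{-4g/3}\le1$. If $\tau=0$, let $r\to0$. This proves (1).

For (2), we may assume $M\ge2$. Let $\La'=\La\setminus A_{m'}$ and $m\ne m'$. Let $Y$ be admissible for $\delta(A_m,\La')$. Then $D=N_{A_m}-Y$ satisfies
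\[
[D,O_m^*O_{m'}]=-Q_mO_m^*O_{m'},
\]
where $Q_m$ is the charge of $O_m$. By Lemma~\ref{l:23} (1),
\begin{align}\label{:42b}
F(O_m^*O_{m'},\La)\le2\,\delta(A_m,\La')^{1/2}.
\end{align}
By Eq.\,\eqref{:21b}, the compression $K'$ of $K$ to $\La'$ satisfies $\tr(K'-K'^2)\le\tr(K-K^2)+\ell/4$. Since $|\La'|\ge|\La|/2$, we have
\[
|\La'|^{-1}\tr(K'-K'^2)\le2(\tau+M^{-1}).
\]
Now apply (1) to $K'$, and use Eq.\,\eqref{:42b} and Jensen's inequality. Because $4\cdot2^{1/6}<5$, we obtain Eq.\,\eqref{:12b}.
\qed

\section{Proof of Theorem~\ref{l:11}.}\label{s:5}

Let $\La_L=\{1,\dots,L\}^d\times\{1,\dots,b\}$ and $\La_L^*=\{-L,\dots,L\}^d\times\{1,\dots,b\}$. For $u\in\Z^d$, we set
\[
\kappa(u)=\frac1b\sum_{s,t=1}^b|K((0,s),(u,t))|^2,\qquad
\theta_L=\sum_{u\in\Z^d}\kappa(u)\min\Big\{1,\frac{|u|_1}{L}\Big\}.
\]
Since $\sum_u\kappa(u)\le1$, dominated convergence gives $\theta_L\to0$ as $L\to\infty$.

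\begin{lemma}\label{l:51}
Let $K$ be a translation-invariant projection. Let $A\subset\La_n$, and let $L$ be a multiple of $n$. Then
\[
\delta(A,\La_L^*)\le4b^2n^{2d}\,(e^{2g}\theta_L)^{1/3}.
\]
\end{lemma}
\begin{proof}
Because $K=K^2$, we have
\[
\tr(K_{\La_L}-K_{\La_L}^2)=\sum_{x\in\La_L,\,y\notin\La_L}|K(x,y)|^2\le|\La_L|\,\theta_L .
\]
Partition $\La_L$ into translates $\La_n+u$. By translation invariance and monotonicity,
\[
\delta(\La_n+u,\La_L)=\delta(\La_n,\La_L-u)\ge\delta(\La_n,\La_L^*).
\]
Hence Eq.\,\eqref{:12a} gives the claim for $A=\La_n$. For $A\subset\La_n$, replace an estimator $Y$ of $N_{\La_n}$ by $Y-N_{\La_n\setminus A}$.
\end{proof}

For a Fermi sea with smooth boundary, $\sum_{|u|>R}\kappa(u)=O(1/R)$. The bound in Lemma~\ref{l:51} is then of order $(L^{-1}\log L)^{1/3}$.

\begin{lemma}\label{l:52}
For every kernel $K$ on $S$, every $g$, and every finite $\La\ni x$,
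\[
F(c_x,\La)\ge2(K-K^2)(x,x).
\]
\end{lemma}
\begin{proof}
Let $\varphi_s$ be an orthonormal eigenbasis of $K_\La$, with eigenvalues $\lambda_s$. The undephased state on $\La$ is
\[
\rho=\prod_s\big\{\lambda_sn(\varphi_s)+(1-\lambda_s)(1-n(\varphi_s))\big\}.
\]
From this and Lemma~\ref{l:23} (2), we get
\[
F(c_x,\La)\ge\tr(\rho^{1/2}c_x\rho^{1/2}c_x^*)=\sum_s|\varphi_s(x)|^2\{\lambda_s(1-\lambda_s)\}^{1/2}.
\]
Since $t^{1/2}\ge2t$ on $[0,1/4]$, the sum is at least $2(K_\La-K_\La^2)(x,x)$. Finally, $K_\La^2(x,x)\le K^2(x,x)$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{l:11}.}
Every finite set has a translate contained in some $\La_n$. Hence (1) implies (2) by Lemma~\ref{l:51}.

If $O$ is a charged operator on $A$, then Lemma~\ref{l:23} (1) with $D=N_A-Y$ gives $F(O,\La)\le2\|O\|\,\delta(A,\La)^{1/2}$. Hence (2) implies (3).

Assume (3). By Lemma~\ref{l:52}, the diagonal of the non-negative operator $K-K^2$ vanishes. Thus $K=K^2$, which is (1).
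\qed

\section{Proof of Theorem~\ref{l:13}.}\label{s:6}

Let $K$ be a projection, so that $\rho=\Omega\Omega^*$ for a unit vector $\Omega$. Fix $i\ne j$ and put $A=\{i,j\}$. We use the seminorm
\[
\|B\|_*=\|(\rho_g^A)^{1/2}B(\rho_g^A)^{1/2}\|_1 .
\]
By H\"older's inequality,
\begin{align}\label{:60a}
\|B\|_*\le\min\big\{\|B(\rho_g^A)^{1/2}\|_2,\ \|B^*(\rho_g^A)^{1/2}\|_2\big\}.
\end{align}

Let $\eta$ be the configuration on $\La\setminus A$. We identify a function of $\eta$ with the corresponding function of the operators $n_x$. Its values at configurations of probability zero do not affect $\|\cdot\|_*$. For $E\supset A$, we set
\[
w_E=\langle c_i^*c_j\rangle_z=K_z(j,i),\qquad z=\eta|_{\La\setminus E}.
\]
Then $w_E$ is the conditional expectation of $w_A$ given $z$, and $w_\La=K(j,i)$.

\begin{lemma}\label{l:61}
$F_{ij}=\|w_A\|_*$.
\end{lemma}
\begin{proof}
Let $P=n_i(1-n_j)$ and $P'=(1-n_i)n_j$. Then $c_i^*c_j=Pc_i^*c_jP'$. By polar decomposition, $F_{ij}$ depends on $\rho_g$ only through $P\rho_gP$ and $P'\rho_gP'$. Dephasing at $i$ and $j$ does not change these operators. Hence $F_{ij}=\|c_i^*c_j\|_*$.

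Let $\Pi$ be the projection onto the span of the mutually orthogonal vectors $P_\eta\Omega$. This span contains $Z_\xi\Omega$ whenever $\xi=1$ on $A$, so $\Pi\rho_g^A=\rho_g^A$. Since $c_i^*c_j$ commutes with every $P_\eta$, we have $\Pi c_i^*c_j\Pi=\Pi w_A\Pi$. The claim follows.
\end{proof}

Let $E_r$ consist of $A$ and of each other site, independently, with probability $r$. Given $E$ and $z$, we put
\[
p_x=K_z(x,x),\qquad v_x=p_x(1-p_x),\qquad a_x=-\frac{K_z(j,x)K_z(x,i)}{v_x}\quad(x\in E\setminus A),
\]
and $a_x=0$ for $x\in A$. By Eq.\,\eqref{:21c},
\begin{align}\label{:62a}
w_{E\setminus\{x\}}-w_E=a_x(\eta_x-p_x)\qquad(x\in E\setminus A).
\end{align}
For $0<r\le1$, we define
\begin{align}\label{:62b}
u_j(r)=\frac1r\,\EE\Big[\sum_{x\in E_r\setminus A}v_x|a_x|^2\Big].
\end{align}

\begin{lemma}\label{l:62}
$\displaystyle F_{ij}\le|K(i,j)|+4e^g\int_0^1u_j(r)^{1/2}\,dr$.
\end{lemma}
\begin{proof}
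For any function $f$ of the set $E$, differentiation of the product measure gives
\begin{align}\label{:62c}
\frac{d}{dr}\EE_E[f(E_r)]=\frac1r\,\EE_E\Big[\sum_{x\in E_r\setminus A}\{f(E_r)-f(E_r\setminus\{x\})\}\Big].
\end{align}
We apply this to $f(E)=w_E$ for each fixed $\eta$ of positive probability. Using Eq.\,\eqref{:62a}, we obtain
\begin{align}\label{:62d}
w_A=K(j,i)+\int_0^1\EE_E[L_{E_r}]\,\frac{dr}{r},\qquad
L_E=\sum_zP_z\{\dG(a)-\tr(K_za)\}.
\end{align}
Here $a$ is the diagonal operator on $\ell^2(E)$ with entries $a_x$, and the sum is over $z$ with $\mu(z)>0$.

Put $t_z=(1-K_z)aK_z$ and $T_E=\sum_zP_z\,\dG(t_z)$. Each $K_z$ is a projection. Therefore,
\[
\tr(K_zt_z)=0,\qquad(1-K_z)(a-t_z)K_z=0,\qquad(1-K_z)t_z^*K_z=0 .
\]
By Eq.\,\eqref{:21a}, the first term on the right-hand side of Eq.\,\eqref{:31c} vanishes for both of the adapted operators $L_E-T_E$ and $T_E^*$. For both, $\|h_z^\circ\|_2\le\|t_z\|_2$. Furthermore, by Eq.\,\eqref{:21b},
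\[
\|t_z\|_2^2=\frac12\sum_{x,y\in E}|K_z(x,y)|^2|a_x-a_y|^2\le2\sum_{x\in E\setminus A}v_x|a_x|^2 .
\]
Hence Lemma~\ref{l:31} with $E=E_r$ yields
\[
\|(\widehat L-\widehat T)(\rho_g^A)^{1/2}\|_2^2\le4e^{2g}r^2u_j(r),\qquad
\|\widehat T^*(\rho_g^A)^{1/2}\|_2^2\le4e^{2g}r^2u_j(r).
\]
Because $a$ is diagonal, $\EE_E[L_{E_r}]=\widehat L=(\widehat L-\widehat T)+\widehat T$. From Eq.\,\eqref{:60a}, we deduce
\[
\|\EE_E[L_{E_r}]\|_*\le4e^gr\,u_j(r)^{1/2}.
\]
Together with Eq.\,\eqref{:62d} and Lemma~\ref{l:61}, this gives the claim.
\end{proof}

\begin{lemma}\label{l:63}
(1) $\int_0^1u_j(r)\,dr\le1/4$ for each $j\ne i$.
\\(2) $\sum_{j\ne i}u_j(r)\le1/(4r^2)$ for each $0<r\le1$.
\end{lemma}
\begin{proof}
Let $f(E)$ be the mean of $|w_E|^2$ over $\eta$. By Eq.\,\eqref{:62a}, $f(E\setminus\{x\})-f(E)$ is the mean of $v_x|a_x|^2$. Hence Eq.\,\eqref{:62c} gives
\[
\int_0^1u_j(r)\,dr=f(A)-f(\La).
\]
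Since $|w_A|\le1/2$ by Eq.\,\eqref{:21b}, we obtain (1).

Let $E^*$ consist of $i$ and of each other site, independently, with probability $r$. Conditioned on $j\in E^*$, this set has the law of $E_r$ for the pair $\{i,j\}$. Therefore, with $z$ the configuration outside $E^*$,
\[
r^2\sum_{j\ne i}u_j(r)=\EE\Big[\sum_{x\in E^*\setminus\{i\}}\frac{|K_z(x,i)|^2}{v_x}\sum_{j\in E^*\setminus\{i,x\}}|K_z(j,x)|^2\Big].
\]
By Eq.\,\eqref{:21b}, the inner sum is at most $v_x$. A second use of Eq.\,\eqref{:21b} bounds the right-hand side by $1/4$. This proves (2).
\end{proof}

\noindent{\em Proof of Theorem~\ref{l:13}.}
We split the integral in Lemma~\ref{l:62} at $r_0=1/|J|$. By Lemma~\ref{l:63} (1), $\int_0^{r_0}u_j^{1/2}\,dr\le r_0^{1/2}/2$ for each $j$. By Minkowski's inequality and Lemma~\ref{l:63} (2),
\[
\Big\{\sum_{j\in J}\Big(\int_{r_0}^1u_j(r)^{1/2}\,dr\Big)^2\Big\}^{1/2}\le\int_{r_0}^1\frac{dr}{2r}=\frac12\log|J| .
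\]
Combining these with Eq.\,\eqref{:21b}, we obtain
\[
\Big(\sum_{j\in J}F_{ij}^2\Big)^{1/2}\le\frac12+2e^g(1+\log|J|)\le\frac52e^g(1+\log|J|).
\]
This implies Eq.\,\eqref{:13a}.

For the second claim, let $H$ be the Sylvester--Hadamard matrix of order $|\La|$. It is symmetric, has entries $\pm1$, and satisfies $H^2=|\La|$. Thus $K=\frac12(1+|\La|^{-1/2}H)$ is a projection. By Lemma~\ref{l:23} (2), we have $F_{ij}\ge|K(i,j)|=\frac12|\La|^{-1/2}$ for $i\ne j$.
\qed

\end{document}
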